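\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{The Lyapunov Spectrum of an Anisotropic\\ Continuous Product of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve a family of continuous products of $N\times N$ Gaussian matrices, real or complex, whose white noise need not have any rotational symmetry. The family has $2N$ parameters. It contains all nondegenerate separable covariances, hermitian noise with weight $\exp(-\frac12\int\Tr AX^2\,dt)$ for any positive matrix $A$, and the isotropic model of Gamba and Kolokolov. For every $N$ we obtain all the Lyapunov exponents in closed form, and we express their joint large deviations through the leading eigenvalues of explicit integral operators. The statistics is in general not Gaussian, yet each exponent obeys a fluctuation relation of its own.
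\end{abstract}

\section{Introduction}

This work determines the long-time statistics of the whole Lyapunov spectrum for a class of linear systems driven by anisotropic white noise.

For isotropic noise the exponents were found by Le Jan, Newman, and Baxendale and Harris~\cite{lj,new,bh}. Gamba and Kolokolov~\cite{gk} computed the distribution of the finite-time exponents, which is Gaussian with means $D(N-2k+1)$. Later work treated large deviations, other classical groups, and non-Gaussian or coloured isotropic noise~\cite{bf,gamba,iksz}. Gaussian products with a general covariance are solvable in discrete time~\cite{for,kar}. There the law of each factor is invariant under rotations from one side, and this property is lost for factors close to the identity. Recently Grabsch~\cite{gra} obtained the spectrum of the multichannel Schr\"odinger equation, again with an isotropic potential. Anisotropic white noise has been solved for $N=2$. See ref.~\cite{cltt} for the exponent, and ref.~\cite{cdg}, where Chetrite, Delannoy and Gaw\c{e}dzki reduce the large deviations of a flow in a square to the Lam\'e equation. For $N\ge3$ we know of no earlier computation of the whole spectrum of an anisotropic white noise, apart from models that reduce to isotropic or triangular ones.

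The noise studied here depends on two positive diagonal matrices $A$ and $\gamma$ and on the strength $m$ of a mean strain. With $\beta=1,2$ for real and complex matrices, we shall prove that
\[
\lambda_1+\dots+\lambda_k=-\frac12\sum_i\gamma_i\frac{\partial}{\partial a_i}
\log\int\det(Z^*A^2Z)^{-m-\beta(N-k)/2}\,d\nu(Z),
\]
where $Z$ is a uniformly distributed orthonormal $k$-frame (Theorem~\ref{t1}). The joint cumulant generating function of the exponents is invariant under a group of $2^NN!$ transformations (Theorem~\ref{t2}). Its gradient is given by a formula of the same shape as the one above (Theorem~\ref{t3}). For the growth of a single $k$-volume, every cumulant reduces to explicit finite-dimensional integrals (Theorem~\ref{t4}).

Some ingredients come from other subjects. The weight $\Tr AX^2$ is that of Kontsevich's matrix model~\cite{kon}, and the variances of our rotational noise have the form found in Manakov's top~\cite{man}. Derkachov and Manashov~\cite{dm} built commuting operators for spin chains out of intertwiners and multiplication operators, and we borrow this idea. Formula~(\ref{joint}) is analogous to the compatibility between the quantized Knizhnik--Zamolodchikov and dynamical equations~\cite{tv}. No result of these four papers is needed in the proofs.

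\section{Averages of anisotropic time-ordered exponentials}

Let $\F$ be $\mathbb R$ or $\mathbb C$, let $\beta=\dim_{\mathbb R}\F$, and let $N\ge2$. In the real case ``hermitian'' and ``unitary'' mean symmetric and orthogonal. Fix $m\in\mathbb R$ and positive numbers $a_i,\gamma_i$ such that
\begin{equation}\label{adm}
(a_i-a_j)(\gamma_i-\gamma_j)\le0,\qquad \gamma_i=\gamma_j\ \text{ whenever }\ a_i=a_j .
\end{equation}
Put $A=\operatorname{diag}(a_i)$, $\sigma_i=\gamma_i/a_i$ and $\Sigma=\operatorname{diag}(\sigma_i)$. The continuous product $P_t$ solves the Stratonovich equation
\begin{equation}\label{sde}
dP_t=(m\Sigma\,dt+\circ\,dW_t)P_t,\qquad P_0=1,\qquad W=S+R,
\end{equation}
where $S$ is hermitian and $R$ antihermitian. The real components of their entries on and above the diagonal are independent Brownian motions. The variance per unit time is $\sigma_i$ for $S_{ii}$. For each component of $S_{ij}$ and of $R_{ij}$ it is, respectively,
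\begin{equation}\label{var}
s_{ij}=\frac{\gamma_i+\gamma_j}{2(a_i+a_j)},\qquad
r_{ij}=\frac{\gamma_i-\gamma_j}{2(a_j-a_i)} .
\end{equation}
If $a_i=a_j$, which includes the imaginary entries $R_{ii}$, then $r_{ij}\ge0$ is arbitrary.

The choice $\gamma_i\equiv1$, $R=0$ gives the weight $\exp(-\frac12\int\Tr AX^2dt)$ for $X=\dot W$. The choice $A=1$, $\gamma_i\equiv2D$, $m=0$, $\beta=1$ is, once the trace is removed, the model of ref.~\cite{gk}. (The hermitian matrix used there is an analytic continuation of the real matrix $S+R$.) Further cases are listed in the Appendix.

The answers will involve the derivative
\begin{equation}
\cD=-\frac12\sum_i\gamma_i\frac{\partial}{\partial a_i}.
\end{equation}
It is the derivative along the line $a-\varepsilon\gamma/2$, on which (\ref{adm}) remains true for small $|\varepsilon|$.

Write $W=\sum_\alpha X_\alpha B_\alpha$, with constant matrices $X_\alpha$ and independent standard Brownian motions $B_\alpha$. Averages of functions of $P_tg$ evolve with the generator
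\[
L=m\,\partial_\Sigma+\frac12\sum_\alpha\partial_{X_\alpha}^2,\qquad
\partial_Xf(g)=\frac{d}{d\varepsilon}f(e^{\varepsilon X}g)\Big|_{\varepsilon=0}.
\]
We encode the covariance in the map $\Gamma(F)=\sum_\alpha\re\Tr(X_\alpha F)\,X_\alpha$. For $i\ne j$,
\[
\Gamma(F)_{ij}=(s_{ij}-r_{ij})F_{ij}+(s_{ij}+r_{ij})\bar F_{ji},
\]
and $\Gamma(F)_{ii}=\sigma_iF_{ii}$ when $F_{ii}$ is real. If $AF$ is hermitian, then $\bar F_{ji}=(a_i/a_j)F_{ij}$, and the total coefficient of $F_{ij}$ is
\[
\frac{s_{ij}(a_i+a_j)+r_{ij}(a_i-a_j)}{a_j}=\sigma_j .
\]
If $A^{-1}F$ is hermitian, the same computation gives $\sigma_i$. Thus
\begin{equation}\label{key}
\Gamma(F)=
\begin{cases}
F\Sigma&\text{if $AF$ is hermitian,}\\
\Sigma F&\text{if $A^{-1}F$ is hermitian.}
\end{cases}
\end{equation}
These two identities take the place of rotational invariance.

They suggest measuring volumes in the two metrics $A$ and $A^{-1}$. Let $Z$ consist of the first $k$ columns of $g\in GL_N(\F)$, let $E$ be their span, and let $Y$ consist of the last $N-k$ rows of $g^{-1}$. Define
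\begin{align*}
h_k&=\tfrac12\log\det(Z^*AZ),&\Pi&=Z(Z^*AZ)^{-1}Z^*A,&V_k&=\Tr\Sigma\Pi,\\
\tilde h_k&=-\tfrac12\log\det(YAY^*),&\tilde\Pi&=AY^*(YAY^*)^{-1}Y,&\tilde V_k&=\Tr\Sigma\tilde\Pi .
\end{align*}
The projection $\Pi$ has range $E$, and $\tilde\Pi$ has kernel $E$. Jacobi's identity for complementary minors gives
\begin{equation}\label{jac}
\tilde h_k=\log|\det g|-\tfrac12\log\det(Z^*A^{-1}Z)-\tfrac12\log\det A .
\end{equation}
By differentiation and by (\ref{key}),
\begin{gather}
\partial_Xh_k=\re\Tr X\Pi,\qquad\partial_X\tilde h_k=\re\Tr X\tilde\Pi,\qquad
\cD h_k=-\tfrac14V_k,\qquad\cD\tilde h_k=\tfrac14\tilde V_k,\label{first}\\
\Gamma(\Pi)=\Pi\Sigma,\qquad\Gamma(\tilde\Pi)=\Sigma\tilde\Pi,\qquad\Gamma(1)=\Sigma .\label{gp}
\end{gather}

Let us compute $Lh_k$. In an $A$-orthonormal basis whose first $k$ vectors span $E$, expanding the determinant to second order gives
\[
\partial_X^2h_k=\sum_{i\le k<j}\re\big[(X_{ij}+\bar X_{ji})X_{ji}\big]
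=\sum_{i\le k<j}\sum_u\re\Tr(XF^u)\,\re(\bar uX_{ji}).
\]
Here $u$ runs over the $\beta$ units $1,\sqrt{-1}$ of $\F$, and $F^u=ue_{ji}+\bar ue_{ij}$, the $e_{ij}$ being the matrix units of this basis. The matrix $F^u$ is self-adjoint for the metric $A$, so $\Gamma(F^u)_{ji}=(F^u\Sigma)_{ji}=u\Sigma_{ii}$. After summation over $X=X_\alpha$, each pair $(i,j)$ therefore contributes $\beta\Sigma_{ii}$, and the total is $\beta(N-k)V_k$.

For $\frac12\log\det(Z^*A^{-1}Z)$ we use an $A^{-1}$-orthonormal basis. Now $\Gamma(F^u)=\Sigma F^u$, each pair contributes $\beta\Sigma_{jj}$, and the total is $\beta k\tilde V_k$. Since $\partial_X^2\log|\det g|=0$, we obtain with (\ref{jac})
\begin{equation}\label{Lh}
Lh_k=\xi_kV_k,\quad L\tilde h_k=\eta_k\tilde V_k,\qquad
\xi_k=m+\frac\beta2(N-k),\quad\eta_k=m-\frac\beta2k .
\end{equation}

We next conjugate $L$ by powers of these volumes. If $\partial_Xh=\re\Tr XF$ at the point $g$, the product rule reads, at that point,
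\begin{equation}\label{prod}
e^{-sh}L(e^{sh}f)=Lf+s\,\partial_{\Gamma(F)}f+\Big(sLh+\frac{s^2}2\re\Tr F\Gamma(F)\Big)f .
\end{equation}
Suppose that $f(gb)=|\det b|^qf(g)$ for every invertible $b$ that differs from the identity only in its first $k$ rows. The matrix $X=\Pi\Sigma$ has its range in $E$, so only the first $k$ rows of $g^{-1}Xg$ are nonzero. Hence $\partial_Xf=qV_kf$, and (\ref{prod}) becomes
\begin{equation}\label{c1}
e^{-sh_k}L(e^{sh_k}f)=Lf+s\Big(q+\xi_k+\frac s2\Big)V_kf .
\end{equation}
Suppose instead that $f(gb)=|\det b|^qf(g)$ for every invertible $b$ that differs from the identity only in its last $N-k$ columns. Since $\Sigma\tilde\Pi$ annihilates $E$, we find in the same way
\begin{equation}\label{c2}
e^{-s\tilde h_k}L(e^{s\tilde h_k}f)=Lf+s\Big(q+\eta_k+\frac s2\Big)\tilde V_kf .
\end{equation}
Finally, take $h=\log|\det g|$ and indicate the value of $m$ by a subscript:
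\begin{equation}\label{c3}
|\det g|^{-s}L_m|\det g|^s=L_{m+s}+s\Big(m+\frac s2\Big)\Tr\Sigma .
\end{equation}

\section{The Lyapunov Spectrum}

Following ref.~\cite{gk}, we fix an orthonormal basis $v_1,\dots,v_N$ and define the finite-time exponents by
\begin{equation}\label{ftle}
\lambda_1(t)+\dots+\lambda_k(t)=\frac1t\log\operatorname{Vol}(P_tv_1,\dots,P_tv_k).
\end{equation}
The span of these $k$ vectors diffuses on the Grassmannian. The diffusion is elliptic, because $S$ is nondegenerate on hermitian matrices. We shall find its stationary law.

Represent a subspace by an orthonormal frame $Z$, and let $\nu$ be the rotation-invariant probability measure on the Grassmannian. Let $\mu_k$ be the probability measure proportional to $\omega_k\,d\nu$, where
\begin{equation}\label{om}
\omega_k(Z)=(\det A)^{-\beta k/2}\det(Z^*AZ)^{-\xi_k}\det(Z^*A^{-1}Z)^{\eta_k}.
\end{equation}
The Jacobian of the map $E\mapsto gE$ with respect to $\nu$ is
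\begin{equation}\label{J}
|\det g|^{\beta k}\det(Z^*g^*gZ)^{-\beta N/2}.
\end{equation}
For a frame that is not orthonormal, (\ref{om}) must be multiplied by $\det(Z^*Z)^{\beta N/2}$, since $\xi_k-\eta_k=\beta N/2$. This cancels the last factor of (\ref{J}). The divergence of the vector field $\partial_X$ with respect to $\mu_k$ is therefore
\[
\operatorname{div}\partial_X=\re\Tr X\big[\beta k-2\xi_k\Pi+2\eta_k(1-\tilde\Pi)\big]
=2\re\Tr X\big[m-\xi_k\Pi-\eta_k\tilde\Pi\big].
\]
By (\ref{gp}),
\[
\frac12\sum_\alpha(\operatorname{div}\partial_{X_\alpha})\,X_\alpha
=m\Sigma-\xi_k\Pi\Sigma-\eta_k\Sigma\tilde\Pi .
\]
The last two matrices map $E$ into itself, so they do not move the point $E$. On functions of $E$ we thus have
\[
L=\frac12\sum_\alpha(\partial_{X_\alpha}+\operatorname{div}\partial_{X_\alpha})\,\partial_{X_\alpha}.
\]
This operator is symmetric in $L^2(\mu_k)$, and $\mu_k$ is stationary.

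The logarithm of the volume in (\ref{ftle}) differs from $h_k$ by a bounded amount. By It\^o's formula, the increment of $h_k$ is $\int Lh_k\,dt$ plus a martingale whose quadratic variation grows at most linearly. The ergodic theorem and (\ref{Lh}) show that (\ref{ftle}) converges almost surely to $\xi_k\int V_k\,d\mu_k$, for every initial basis.

To evaluate this average, introduce
\begin{equation}\label{Phi}
\Phi_k(A)=\int\det(Z^*A^2Z)^{-\xi_k}\,d\nu(Z).
\end{equation}
Since $\cD A^2=-A^2\Sigma$, applying $\cD$ multiplies the integrand by $\xi_k\Tr[(Z^*A^2Z)^{-1}Z^*A^2\Sigma Z]$. Now substitute $A^{-1/2}E$ for $E$. The trace becomes $V_k$. By (\ref{J}), the measure $\det(Z^*A^2Z)^{-\xi_k}d\nu$ becomes $\omega_k\,d\nu$. We have proved the following.

\begin{theorem}\label{t1}
The motion of $k$-dimensional subspaces under (\ref{sde}) is reversible, with stationary law $\mu_k$. The Lyapunov exponents are
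\begin{equation}\label{spec}
\lambda_k=\cD\log\frac{\Phi_k}{\Phi_{k-1}},\qquad k=1,\dots,N,\qquad\Phi_0=1 .
\end{equation}
\end{theorem}

For $\beta=2$ the integral is elementary. Put $t_i=a_i^2$, and suppose that the $t_i$ are distinct and that $m$ is not an integer. The Gelfand--Naimark formula for spherical functions~\cite{hel} states that, up to a factor independent of $A$,
\[
\Phi_k\propto\frac{\det[t_i^{n_j}]_{i,j=1}^N}{\prod_{i<j}(t_i-t_j)},\qquad
n_j=\begin{cases}k-j-m,&j\le k,\\ N-j,&j>k.\end{cases}
\]
Multiply the matrix on the left by the matrix with entries $t_i^r/\prod_{l\ne i}(t_i-t_l)$, $r=0,\dots,N-1$. The divided difference of order $N-1$ annihilates polynomials of lower degree, so the product is block triangular. This leaves a Hankel determinant:
\begin{equation}
\Phi_k\propto\det\bigg[\sum_{i=1}^N\frac{t_i^{\,r+r'-m}}{\prod_{l\ne i}(t_i-t_l)}\bigg]_{r,r'=0}^{k-1}.
\end{equation}
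The exponents for the excluded parameter values follow by continuity.

\section{Joint Statistics of the Exponents}

The long-time statistics is described by the function
\begin{equation}\label{gle}
\cL(p)=\lim_{t\to\infty}\frac1t\log\E\exp\Big(t\sum_jp_j\lambda_j(t)\Big),\qquad p\in\mathbb R^N .
\end{equation}
It is convenient to label all quantities, $\cL$ included, by the shifted variable
\begin{equation}
x=p+x^0,\qquad x^0_j=m+\frac\beta2(N+1-2j).
\end{equation}
Let $\cC_x$ be the space of smooth functions on $GL_N(\F)$ such that $f(gb)=\prod_j|b_{jj}|^{p_j}f(g)$ for upper triangular $b$. The exponential in (\ref{gle}) is such a function of $g=P_t(v_1,\dots,v_N)$. Restriction to unitary matrices identifies $\cC_x$ with the functions on the flag manifold, which is compact and connected. There $L$ is an elliptic operator.

We use the standard Perron--Frobenius and perturbation theory of such operators (see refs.~\cite{aop,kato}). The limit $\cL(x)$ is a simple dominant eigenvalue of $L$ on $\cC_x$. It is the only eigenvalue with a positive eigenfunction $f_x$, and its left eigenvector is a positive measure $\ell_x$. All three depend analytically on the parameters. The cumulants of the vector $t\lambda(t)$ are $t$ times the derivatives of $\cL$ at $x^0$, up to bounded terms. The large deviations of $\lambda(t)$ have the rate function $H(y)=\sup_p(p\cdot y-\cL)$. Adding a potential $\varepsilon U$ to $L$ shifts the eigenvalue, to first order, by $\varepsilon[U]_x$, where
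\[
[U]_x=\ell_x(Uf_x)/\ell_x(f_x).
\]
Uniqueness has a consequence that we shall use repeatedly. If a linear map $T:\cC_x\to\cC_{x'}$ preserves strict positivity and commutes with $L$, then
\begin{equation}\label{transport}
\cL(x')=\cL(x),\qquad Tf_x\propto f_{x'},\qquad\ell_{x'}T\propto\ell_x .
\end{equation}

Let us construct such maps. Every $f\in\cC_x$ satisfies the hypothesis of (\ref{c1}) with $k=1$, and then $q+\xi_1=x_1$. It also satisfies that of (\ref{c2}) with $k=N-1$, and then $q+\eta_{N-1}=x_N$. Multiplication by $e^{sh_1}$ shifts $x_1$ by $s$, and multiplication by $e^{s\tilde h_{N-1}}$ shifts $x_N$ by $s$. Letting $s\to0$ gives
\begin{equation}\label{hf}
\partial_1\cL(x)=x_1[V_1]_x,\qquad\partial_N\cL(x)=x_N[\tilde V_{N-1}]_x,
\end{equation}
where $\partial_j=\partial/\partial x_j$. For $s=-2x_1$ and $s=-2x_N$, respectively, the potentials in (\ref{c1}) and (\ref{c2}) vanish. Thus the multiplication operators
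\begin{equation}
M=e^{-2x_1h_1},\qquad\tilde M=e^{-2x_N\tilde h_{N-1}}
\end{equation}
commute with $L$ on $\cC_x$. The first changes the sign of $x_1$, and the second that of $x_N$.

We also need the Knapp--Stein operators. Denoting the columns of $g$ by $g_j$, put
\begin{equation}
(I_if)(g)=\int_\F f(g_1,\dots,g_{i-1},\,g_{i+1}+yg_i,\,g_i,\,g_{i+2},\dots,g_N)\,dy .
\end{equation}
For unitary $g$ the integrand is $(1+|y|^2)^{(x_i-x_{i+1}-\beta)/2}$ times the value of $f$ at another unitary matrix. So for $x_i<x_{i+1}$ the integral converges, and it defines a bounded positive operator, analytic in $x$. It maps $\cC_x$ to the space with $x_i$ and $x_{i+1}$ exchanged~\cite[Ch.~VII]{knapp}. It commutes with left translations, and hence with $L$.

For any two unequal neighbouring coordinates, one of the two directions of exchange converges. By (\ref{transport}), $\cL$ is therefore invariant under permutations, and also under sign changes. So is its Legendre transform $\sup_x(x\cdot y-\cL)=H(y)+x^0\cdot y$. Moreover $V_1$ is a weighted mean of the $\sigma_i$, and any coordinate can be moved to the first place in (\ref{hf}). This gives:

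\begin{theorem}\label{t2}
The functions $\cL(x)$ and $H(y)+x^0\cdot y$ are invariant under all permutations and sign changes of their arguments. In particular, for each $j$ separately,
\begin{equation}\label{fr}
H(y_1,\dots,-y_j,\dots,y_N)=H(y)+2x_j^0\,y_j .
\end{equation}
Furthermore, $\partial_j\cL(x)$ equals $x_j$ times a number in $[\min_i\sigma_i,\max_i\sigma_i]$. Hence $\lambda_j$ has the sign of $m+\beta(N+1-2j)/2$, whatever the anisotropy.
\end{theorem}

It remains to find $\cL$ in the chamber $x_1>\dots>x_N>0$. When all coordinates of $x$ are positive, define
\begin{equation}
\Omega=\tilde M\,I_{N-1}\cdots I_1\,M:\ \cC_{(x_1,\dots,x_N)}\to\cC_{(x_2,\dots,x_N,x_1)} .
\end{equation}
Each factor is taken with the label of the space on which it acts. Thus $\Omega$ changes the sign of $x_1$, carries it to the last place, and restores its sign. All the integrals converge, because $-x_1<x_j$.

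Call a \emph{loop} any product $K$ of operators $\Omega$ and convergent $I_i$ that maps $\cC_x$ to itself. Viewed as an operator on the flag manifold, a loop depends only on $x$ and $A$. By (\ref{transport}), $Kf_x=\kappa f_x$ and $\ell_xK=\kappa\ell_x$. Since $K$ and $f_x$ are positive, $\kappa$ is the spectral radius of $K$ on continuous functions.

Let us compute $\cD\kappa$. Mark by $\varepsilon$ the objects built from $a-\varepsilon\gamma/2$. Then
\[
(\kappa^\varepsilon-\kappa)\,\ell_x(f_x^\varepsilon)=\ell_x\big((K^\varepsilon-K)f_x^\varepsilon\big),
\]
and since $f_x^\varepsilon\to f_x$,
\begin{equation}\label{dk}
\cD\kappa=\ell_x\big((\cD K)f_x\big)/\ell_x(f_x).
\end{equation}
Only the factors $M$ and $\tilde M$ depend on $A$. Consider one of them, acting on a space $\cC_z$. By (\ref{first}), $\cD$ multiplies it by $\frac12z_1V_1$ or by $-\frac12z_N\tilde V_{N-1}$, respectively. By (\ref{transport}), the operators to the right of this insertion turn $f_x$ into a multiple of $f_z$, and those to the left turn $\ell_x$ into a multiple of $\ell_z$. In view of (\ref{hf}), the factor contributes to $\cD\log\kappa$ the amount $\frac12\partial_1\cL(z)$ or $-\frac12\partial_N\cL(z)$.

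When $\Omega$ carries the coordinate $x_j$, we have $z_1=x_j$ at its first factor and $z_N=-x_j$ at its last. By Theorem~\ref{t2}, both contributions equal $\frac12\partial_j\cL(x)$. Therefore
\begin{equation}\label{loop}
\cD\log\kappa=\sum_jn_j\,\partial_j\cL(x),
\end{equation}
where $n_j$ is the number of times that $x_j$ is carried.

Let $K_r$ be the loop that applies $\Omega$ $r$ times, reaching $(x_{r+1},\dots,x_N,x_1,\dots,x_r)$, and then moves $x_1,\dots,x_r$ back to the left, one after the other. Each of these exchanges acts on an increasing pair, so it converges. For this loop (\ref{loop}) yields:

\begin{theorem}\label{t3}
Let $\kappa_r(x;A)$ be the spectral radius of $K_r$, and put $\kappa_0=1$. For $x_1>\dots>x_N>0$,
\begin{equation}\label{joint}
\partial_r\cL(x)=\cD\log\frac{\kappa_r}{\kappa_{r-1}},\qquad r=1,\dots,N .
\end{equation}
Consequently, for all real $p$ and $m$,
\begin{equation}
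\cL=\int_{(x^0)^+}^{(p+x^0)^+}\sum_{r=1}^N\cD\log\frac{\kappa_r}{\kappa_{r-1}}\,dx_r .
\end{equation}
Here $z^+$ is the decreasing rearrangement of $(|z_1|,\dots,|z_N|)$, and the interior of the path lies in the chamber.
\end{theorem}

For $m>\beta(N-1)/2$ the point $x^0$ lies in the chamber. The joint cumulants can then be obtained without solving any eigenvalue problem, by means of the following loop $K_*$.

From the order $(x_r,\dots,x_1,x_{r+1},\dots,x_N)$, apply $\Omega$ $r$ times, and then move $x_r,\dots,x_1$ to the left past $x_{r+2},\dots,x_N$. This produces $(x_{r+1},\dots,x_1,x_{r+2},\dots,x_N)$. Doing so for $r=1,\dots,N-1$ reverses $x$. Close the loop with $N(N-1)/2$ exchanges of increasing pairs. The product of these last exchanges is $f\mapsto\int f(gnw_0)\,dn$, where $n$ runs over the unipotent upper triangular matrices and $w_0$ reverses the columns~\cite[Ch.~VII]{knapp}. At $x=x^0$ it acts on functions with $p_j=-\beta(N+1-2j)$. These are the densities on the flag manifold, and the integral is their total mass, which does not depend on $g$.

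Thus $K_*$ and $K_rK_*$ have rank one at $p=0$, and $\kappa_r$ is the ratio of their leading eigenvalues. Let $K$ be either of them. For small $p$ it equals $\kappa$ times a spectral projection of rank one, plus a complementary part of norm $O(|p|)$. Hence, at any fixed flag,
\begin{equation}\label{ratio}
\kappa=\frac{K^{n+1}1}{K^n1}+O(|p|^n).
\end{equation}
Together, (\ref{joint}) and (\ref{ratio}) express every joint cumulant of order $n$ exactly through finitely many convergent integrals of elementary functions. For the remaining $m$ the cumulants are the analytic continuations in $m$ of these expressions.

\section{Statistics of a Single Volume}

For a single sum $\lambda_1(t)+\dots+\lambda_k(t)$, with $1\le k<N$, there is a simpler operator, which gives convergent formulas for every $m$. Let $\cL_k(q,m)$ denote $\cL$ at $p=(q,\dots,q,0,\dots,0)$, with $k$ entries equal to $q$.

Consider the functions $f(Z)$ such that $f(Zb)=|\det b|^qf(Z)$ for $b\in GL_k(\F)$. They form an $L$-invariant subspace of $\cC_x$. By ellipticity on the Grassmannian this subspace contains a positive eigenfunction, which must be $f_x$. Each such function is $e^{qh_k}$ times a function of $E$. By (\ref{c1}), $L$ acts on the latter as
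\begin{equation}\label{schr}
L+q\Big(\xi_k+\frac q2\Big)V_k .
\end{equation}
By Theorem~\ref{t1}, $L$ is therefore symmetric on this subspace with respect to the measure $w\,d\nu$, where $w=\omega_k\det(Z^*AZ)^{-q}$. In particular, on this subspace $\ell_x$ is proportional to $f_xw\,d\nu$.

For $q>-\beta$ the kernel $|\det Z'^*Z|^q$ is integrable, and we can define
\begin{equation}\label{Q}
(Qf)(Z)=\int|\det Z'^*Z|^q\,f(Z')\,w(Z')\,d\nu(Z').
\end{equation}
The matrix $P_t^*$ has the same law as $P_t$, because $W^*$ has the law of $W$ and the increments may be read in reverse order. With $\phi_Z(Z')=|\det Z'^*Z|^q$, it follows that
\[
\E\,(Qf)(P_tZ)=\int(e^{tL}\phi_Z)\,f\,w\,d\nu=\int\phi_Z\,(e^{tL}f)\,w\,d\nu .
\]
(The symmetry of $e^{tL}$ extends to nonnegative measurable functions by monotone convergence.) So $Q$ commutes with $e^{tL}$. Hence $Qf_x=\chi_kf_x$, where $\chi_k(q,m)$ is the spectral radius of $Q$, and $\ell_x$ is the corresponding left eigenvector.

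In (\ref{Q}) only $w$ depends on $A$. By (\ref{jac}), for unitary $g$,
\[
\log w=-2(q+\xi_k)h_k-2\eta_k\tilde h_k-m\log\det A .
\]
The argument leading to (\ref{dk}), together with (\ref{first}), gives
\[
\cD\log\chi_k=\tfrac12\Big((q+\xi_k)[V_k]_x-\eta_k[\tilde V_k]_x+m\Tr\Sigma\Big).
\]
On the other hand, (\ref{c1}) gives $\partial_q\cL_k=(q+\xi_k)[V_k]_x$. The effect of a common shift of all the $p_j$ can be computed either from (\ref{c1}) and (\ref{c2}), or from (\ref{c3}). Comparing the two,
\[
(q+\xi_k)[V_k]_x+\eta_k[\tilde V_k]_x=\partial_m\cL_k+m\Tr\Sigma .
\]
Eliminating the averages, we find
\[
\Big(\partial_q-\frac12\partial_m\Big)\cL_k=\cD\log\chi_k,\qquad\cL_k(0,m)=0,
\]
which is solved along its characteristics.

At $q=0$ the operator $Q$ has rank one, with right eigenvector $1$, left eigenvector $\mu_k$ and eigenvalue $\Phi_k$. Thus (\ref{ratio}) applies to $Q$. At $q=0$ the first derivatives are
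\begin{align*}
\partial_q\log\chi_k&=\iint\log\frac{|\det Z'^*Z|}{\det(Z^*AZ)}\,d\mu_k(Z)\,d\mu_k(Z'),\\
\partial_m\log\chi_k&=\int\log\frac{\det(Z^*A^{-1}Z)}{\det(Z^*AZ)}\,d\mu_k(Z).
\end{align*}
The differential equation shows that $\partial_q^2\cL_k=\cD(\partial_q+\frac12\partial_m)\log\chi_k$ at $q=0$. We arrive at:

\begin{theorem}\label{t4}
For all real $m$ and all $q>-\beta$,
\begin{equation}\label{single}
\cL_k(q,m)=\int_0^q\cD\log\chi_k\Big(u,\,m+\frac{q-u}2\Big)\,du .
\end{equation}
By (\ref{ratio}), each long-time cumulant of $\lambda_1(t)+\dots+\lambda_k(t)$ is a finite expression in convergent integrals over Grassmannians. In particular, $t$ times its variance tends to
\begin{equation}
\cD\iint\log\frac{|\det Z'^*Z|\,\det(Z^*A^{-1}Z)^{1/2}}{\det(Z^*AZ)^{3/2}}\,d\mu_k(Z)\,d\mu_k(Z').
\end{equation}
\end{theorem}

\section{Conclusions}

We have computed the Lyapunov spectrum and its joint long-time statistics for the anisotropic products (\ref{sde}), in every dimension. The solution rests on the identities (\ref{key}), which replace the single invariant metric of an isotropic noise by a pair of metrics.

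If $\Sigma=2D\cdot1$, Theorem~\ref{t2} alone gives $\cL=D(|x|^2-|x^0|^2)$. For $\beta=1$ and $m=0$, after removal of the trace, this is the Gaussian statistics of ref.~\cite{gk}, with means $D(N-2k+1)$ and variances $2D(N-1)/(Nt)$. If $\Sigma$ is not scalar, the statistics is never Gaussian. Indeed $V_1$ is then not constant, so the top eigenvalue of the symmetric operator (\ref{schr}) with $k=1$ is strictly convex in $c=q(\xi_1+q/2)$. A quadratic polynomial in $q$ that depends only on $c$ would be affine in $c$.

The known general fluctuation relations~\cite{cg,van} come from time reversal, and they change the signs of all exponents at once. Relation (\ref{fr}) concerns one exponent at a time.

The results have three limitations. They describe long times, whereas the isotropic law is known at finite $t$. Our finite formulas for the mixed cumulants of different volumes converge as written for $m>\beta(N-1)/2$; otherwise one must continue them analytically or use Theorem~\ref{t3}. Finally, a general covariance does not satisfy (\ref{key}), and that problem remains open.

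\section*{Appendix}

In the advection of a passive scalar, $\dot P_tP_t^{-1}$ is the velocity gradient along a trajectory, with strain $m\Sigma+\dot S$ and vorticity $\dot R$. To make the flow incompressible one removes the trace, that is, one divides $P_t$ by $|\det P_t|^{1/N}$. This replaces $p_j$ by $p_j-N^{-1}\sum_ip_i$ in (\ref{gle}), and it lowers each exponent by $m\Tr\Sigma/N$. We list some cases covered by the theorems.

\medskip\noindent\emph{Two and three dimensions.} Let $\beta=1$ and $m=0$. For $N=2$, $1/\Phi_1$ is the arithmetic--geometric mean of $a_1$ and $a_2$, so $\lambda_1$ is expressed by complete elliptic integrals, as in ref.~\cite{cdg}. For $N=3$, Theorem~\ref{t2} gives $\lambda_2=0$. Describing a plane by its unit normal $n$, we see that $\Phi_2$ is the average of $(\sum_ib_in_i^2)^{-1/2}$ over the sphere, where $b_i=(a_1a_2a_3/a_i)^2$. This is an elliptic integral of the first kind, and
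\[
\lambda_1=-\lambda_3=\cD\log\int_0^\infty\frac{du}{\sqrt{(u+a_2^2a_3^2)(u+a_3^2a_1^2)(u+a_1^2a_2^2)}}.
\]

\medskip\noindent\emph{Separable covariance.} Let $G$ be a matrix Brownian motion whose real components are independent and standard. For $\gamma_i=1/a_i$ one has $s_{ij}=r_{ij}=1/(2a_ia_j)$, so that we may take $W=A^{-1/2}GA^{-1/2}$. Any noise $B_1GB_2$ with invertible $B_1,B_2$ is brought to this form by a change of basis, the $a_i^{-2}$ being the eigenvalues of $B_1B_1^*B_2^*B_2$. A change of basis does not affect $\cL$. Here $\sum_\alpha X_\alpha^2=(2-\beta)\Sigma$. The It\^o equation $dP=B_1\,dG\,B_2P$ is therefore solved by the theorems with $m=(\beta-2)/2$.

\medskip\noindent\emph{Isotropic noise with an arbitrary mean strain.} Let $\beta=1$, $r\ge0$, and put $a_i=1-\varepsilon u_i$, $\gamma_i=2D+2r\varepsilon u_i$, $m=1/\varepsilon$. Subtract the scalar drift $2D/\varepsilon$ and let $\varepsilon\to0$. The noise becomes isotropic, with $s_{ij}=D$ and $r_{ij}=r$. The drift tends to the arbitrary diagonal matrix $U=2(D+r)\operatorname{diag}(u_i)$. The generator and the density (\ref{om}) converge, so Theorem~\ref{t1} gives
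\[
\lambda_1+\dots+\lambda_k=Dk(N-k)+\frac{d}{ds}\log\int e^{s\Tr Z^*UZ}\,d\nu(Z)\,\bigg|_{s=1/(D+r)}.
\]
The first term is the result of ref.~\cite{gk}. The second is the exact correction due to the mean strain, and unlike the first it depends on the intensity of the vorticity.

\end{document}
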